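\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sep}{sep}

\title{Small Conway-Coxeter friezes with a prescribed subpolygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen determined the triples which label a triangle in a Conway-Coxeter frieze, and Cuntz and Holm extended this to arbitrary subpolygons. We study how large the surrounding frieze has to be. We show that a subpolygon with $n$ vertices, greatest common divisor $d$ and largest label $X$ already appears in a frieze with at most $(e/d)^2X+O_n(\log 3d\,\log\log 3d)$ vertices, where $e$ is the product of the primes $p\le n$ dividing $d$. The first term is best possible for all $n$ and $d$, and the second is best possible up to the factor $\log\log 3d$. For the multiples of a fixed polygon we find the asymptotic size of almost all minimal surrounding friezes. Finally, we deduce from Zaremba's conjecture, recently proved by Zhang, that the smallest frieze containing the triangle $(d,d,d)$ has size of order $\log d$ for every odd square $d>1$.
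\end{abstract}

\maketitle

\section{Introduction}

Frieze patterns go back to Coxeter \cite{Cox71}. Conway and Coxeter \cite{CC73} showed that those with positive integral entries correspond to triangulations of polygons. Such a Conway-Coxeter frieze can be regarded as a labelling of the edges and diagonals of a polygon by positive integers, where the Ptolemy relations hold and every edge has label $1$. Keeping only some of the vertices gives a \emph{frieze with coefficients}: the Ptolemy relations still hold, but the edges may have larger labels.

Cuntz, Holm and J{\o}rgensen asked which friezes with coefficients arise in this way. Their main theorem \cite{CHJ} is the answer for triangles. A triple $(a,b,c)$ occurs if and only if $\gcd(a,b)=\gcd(b,c)=\gcd(a,c)$ and $a,b,c$ are not three even numbers of the same $2$-valuation. Cuntz and Holm \cite{CH} gave a criterion for all polygons. Cuntz \cite{Cu} explained it in terms of projective lines over finite fields and extended it to $\SL_k$-friezes. \"Ozt\"urk \cite{Oz} treats the closely related problem of curves on a torus with prescribed intersection numbers.

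These results say whether a surrounding frieze exists, but say little about its size. Each step of the algorithm in \cite{CH} adds a vertex and lowers the label of an edge, so the number of vertices it produces is at most the sum of the edge labels. For the triangle $(d,d,d)$ this bound is $3d$. The aim of this paper is a quantitative form of the theorems in \cite{CHJ} and \cite{CH} with an optimal main term. For $(d,d,d)$ it replaces $3d$ by $O(\log d\log\log d)$.

In Section \ref{sec:def} we describe the minimal friezes around a given polygon, using the vectors of \cite{Cu} and the Farey polygons of \cite{MOT}. We count these friezes and bound their sizes by sums of partial quotients of continued fractions.

Section \ref{sec:cf} contains the arithmetic input. Larcher \cite{La}, Rukavishnikova \cite{Ru} and Aistleitner, Borda and Hauke \cite{ABH} bounded the sum of the partial quotients of a single fraction with given denominator. We adapt their averaging method to several fractions whose numerators depend on one parameter.

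In Section \ref{sec:main} we obtain the main result.

\begin{Theorem}[Thms.\ \ref{thm:upper} and \ref{thm:lower}]\label{thm:A}
For every $n\ge3$ there is a constant $K_n$ with the following properties. Let $d\ge1$, and let $e$ be the product of the primes $p\le n$ dividing $d$. Consider the $n$-gons in Conway-Coxeter friezes whose labels have greatest common divisor $d$ and are at most $X$.
\begin{enumerate}
\item Each of them appears in a Conway-Coxeter frieze whose labels are at most $X$ and whose number of vertices is at most
\[ \frac{e^2}{d^2}\,X+K_n\log(3d)\log\log(3d). \]
\item If $X\ge nd$, then one of them appears in no Conway-Coxeter frieze with fewer than
\[ \frac{e^2}{d^2}\,X+\frac13\log_2 d-K_n \]
vertices.
\end{enumerate}
\end{Theorem}

For triangles we have $e=\gcd(d,6)$. So the prime $2$ is exceptional for existence, whereas both $2$ and $3$ are exceptional for size. A bound $X+O(1)$, which gains nothing from $d$, can also be read off from the work of Balla et al.\ \cite{BFKKS}; see Remark \ref{rem:ksystem}.

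In Section \ref{sec:multiples} we consider the multiples $d\cC$ of a fixed polygon $\cC$. Here the second term of the bound dominates.

\begin{Theorem}[Thm.\ \ref{thm:typical} and Cor.\ \ref{cor:squares}]\label{thm:B}
Let $\cC$ be an $n$-gon in a Conway-Coxeter frieze.
\begin{enumerate}
\item Let $d\to\infty$ through the values for which $d\cC$ appears in a Conway-Coxeter frieze. Then almost all minimal friezes around $d\cC$ have $(6n/\pi^2+o(1))\log d\log\log d$ vertices.
\item There is an integer $B\ge1$ such that, for all squares $d>1$ coprime to $B$, the size of the smallest frieze around $d\cC$ has order $\log d$. For the triangle $(1,1,1)$ one can take $B=2$.
\end{enumerate}
\end{Theorem}

Part (2) uses Zaremba's conjecture, proved in a recent preprint of Zhang \cite{Zh} which builds on work of Shkredov \cite{Sh}. No other result of this paper depends on these preprints.

We expect that the factor $\log\log(3d)$ in Theorem \ref{thm:A} can be removed, but we have not been able to prove this. Theorem \ref{thm:B} shows that the factor is present for almost all minimal friezes, and that it can be avoided for square multiples. Remark \ref{rem:open} describes what is missing in general.

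\section{Minimal embeddings and their fundamental properties}\label{sec:def}

In this section we translate the problem into one about points of $\PP^1(\QQ)$. All labels in this paper are positive integers.

\begin{Definition}
Let $n\ge3$. A \emph{frieze with coefficients} on an $n$-gon is a family $\cC=(c_{i,j})_{1\le i<j\le n}$ of positive integers satisfying the Ptolemy relations
\[ c_{i,k}c_{j,\ell}=c_{i,j}c_{k,\ell}+c_{i,\ell}c_{j,k}\qquad(i<j<k<\ell). \]
We write $\gcd(\cC)$ for the greatest common divisor of all labels. We call $\cC$ a \emph{Conway-Coxeter frieze} if $c_{1,2}=\dots=c_{n-1,n}=c_{1,n}=1$.

An \emph{embedding} of $\cC$ consists of a Conway-Coxeter frieze $\cE=(f_{i,j})$ on an $N$-gon and vertices $1=m_1<\dots<m_n\le N$ with $f_{m_i,m_j}=c_{i,j}$. Its \emph{size} is $N$. It is \emph{minimal} if no proper subpolygon of $\cE$ containing $m_1,\dots,m_n$ is a Conway-Coxeter frieze. If $\cC$ has an embedding we call it \emph{embeddable} and write $\mu(\cC)$ for the least size of an embedding.

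A \emph{realization} of $\cC$ is a sequence of primitive vectors $v_1,\dots,v_n\in\ZZ^2$ with $\det(v_i,v_j)=c_{i,j}$ for $i<j$.
\end{Definition}

\noindent{\bf Convention:} Matrices act on column vectors, which we print as rows. A non-zero vector $v=(a,b)$ defines the point $[v]=a/b\in\PP^1(\QQ)$. We write $f\ll g$ for $f=O(g)$, and subscripts indicate what the constant may depend on.

\medskip
All realizations are obtained from a single family of vectors; compare \cite[Sections 3 and 4]{Cu}.

\begin{Lemma}\label{lem:vectors}
Let $d=\gcd(\cC)$. There are vectors $w_1,\dots,w_n$ generating $\ZZ^2$ such that $\det(w_i,w_j)=c_{i,j}/d$ for $i<j$. For any such vectors, the $\SL_2(\ZZ)$-orbits of realizations of $\cC$ correspond bijectively to the matrices
\begin{equation}\label{eq:G}
G=\begin{pmatrix} g&t\\0&d/g\end{pmatrix},\qquad g\ge1,\quad g\mid d,\quad 0\le t<d/g,
\end{equation}
for which all vectors $v_i=Gw_i$ are primitive.
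\end{Lemma}

\begin{proof}
Put $c_{j,j}=0$, $c_{j,i}=-c_{i,j}$ and $z_j=(-c_{2,j}/c_{1,2},\,c_{1,j})$. The Ptolemy relations give $\det(z_i,z_j)=c_{i,j}$. Hence the lattice generated by the $z_j$ has covolume $d$, and we let $w_j$ be the coordinate vector of $z_j$ in a positively oriented basis of it.

Let $v_1,\dots,v_n$ be a realization. The linear map $G$ with $Gw_1=v_1$ and $Gw_2=v_2$ has determinant $d$, and $Gw_j=v_j$ for all $j$ by Cramer's rule. It is integral because the $w_j$ generate $\ZZ^2$. Conversely, an integral matrix $G$ of determinant $d$ gives a realization as soon as all $Gw_i$ are primitive. Finally, each coset $\SL_2(\ZZ)G$ contains exactly one matrix of the form \eqref{eq:G}, its Hermite normal form.
\end{proof}

We now recall the Farey graph. Two points $[u],[u']$, with $u,u'$ primitive, form a \emph{Farey edge} if $\det(u,u')=\pm1$. A \emph{Farey polygon} is a set of $N\ge3$ points of $\PP^1(\QQ)$ in which cyclically consecutive points form Farey edges. The other Farey edges between its points are its \emph{diagonals}.

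A Farey edge $\{r,s\}$ \emph{separates} a finite set $V$ if both open arcs of $\PP^1(\RR)\setminus\{r,s\}$ meet $V$. We write $\sep(V)$ for the number of such edges; it is invariant under $\SL_2(\ZZ)$. For a rational number $\alpha=[k_0;k_1,\dots,k_m]$ put $S(\alpha)=k_1+\dots+k_m$. If $\alpha\notin\ZZ$, both continued fraction expansions give the same value; for $\alpha\in\ZZ$ we set $S(\alpha)=0$. We use the following classical facts, see for instance \cite{MOT,MO}.
\begin{enumerate}
\item[(F1)] No Farey edge separates the two endpoints of a Farey edge.
\item[(F2)] Every finite subset of $\PP^1(\QQ)$ lies in a Farey polygon. A Farey polygon with $N$ vertices has $N-3$ diagonals, and they triangulate it.
\item[(F3)] For $\alpha\in\QQ\setminus\ZZ$, the edges separating $\infty$ from $\alpha$ are the intervals met in the construction of $\alpha$ by successive mediants, and $\sep(\infty,\alpha)=S(\alpha)-1$.
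\end{enumerate}
Each mediant step at most doubles the largest denominator. So (F3) implies
\begin{equation}\label{eq:log}
\sep([u],[u'])\ge\log_2|\det(u,u')|\qquad\text{for independent primitive vectors }u,u'.
\end{equation}

\begin{Proposition}\label{prop:hull}
The minimal embeddings of $\cC$ correspond bijectively to the $\SL_2(\ZZ)$-orbits of realizations. Let $v_1,\dots,v_n$ be a realization and $V=\{[v_1],\dots,[v_n]\}$. The diagonals of the corresponding Farey polygon are the edges separating $V$, so the embedding has size $3+\sep(V)$. Its largest label is the largest label of $\cC$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:vectors} with $d=1$, a Conway-Coxeter frieze has a realization $u_1,\dots,u_N$, unique up to $\SL_2(\ZZ)$. (The vectors are primitive since each occurs in a determinant equal to $1$.) The points $[u_j]$ form a Farey polygon. Conversely, take a Farey polygon containing $V$. Put $u_1=v_1$, represent the other vertices by the primitive vectors $u$ with $\det(u_1,u)>0$, and number these counterclockwise. Their determinants form an embedding of $\cC$. So embeddings correspond to orbits of pairs consisting of a realization and a Farey polygon $\Pi\supseteq V$, and minimal embeddings are those for which $\Pi$ is minimal under inclusion.

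Let $\Pi\supseteq V$ be any Farey polygon. If a Farey edge has an endpoint outside $\Pi$, then by (F1) it lies in the closed arc between two consecutive vertices of $\Pi$, and it does not separate $\Pi$. Hence every edge separating two vertices of $\Pi$ is a diagonal of $\Pi$. If $\Pi$ is minimal, then conversely every diagonal separates $V$, as otherwise the vertices on one side of it could be deleted. Moreover, a vertex lying on no diagonal belongs to $V$: either $N=3$, or this vertex is cut off by a diagonal. So there is exactly one minimal $\Pi$, consisting of $V$ and the endpoints of the edges separating $V$. By (F2) it has $3+\sep(V)$ vertices.

It remains to bound the labels. Put $u_{N+1}=v_{n+1}=-v_1$ and $m_{n+1}=N+1$. Fix $i$, and let $\lambda$ be the linear form with $\lambda(v_i)=\lambda(v_{i+1})=1$. For $m_i<j<m_{i+1}$ the vector $u_j$ is a positive combination of $v_i$ and $v_{i+1}$, and
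\[ u_{j-1}+u_{j+1}=\det(u_{j-1},u_{j+1})\,u_j. \]
The determinant is at least $2$ by minimality. So the sequence $\lambda(u_j)$, $m_i\le j\le m_{i+1}$, is convex, and therefore bounded by $1$. Thus all $u_j$ lie in the convex hull of $\pm v_1,\dots,\pm v_n$, and the claim follows by bilinearity.
\end{proof}

\begin{Remark}\label{rem:ksystem}
Balla et al.\ \cite{BFKKS} determined the largest number of curves on a torus which pairwise intersect at most $X$ times; it is $X+O(1)$. Intersection numbers on the torus are determinants, so Proposition \ref{prop:hull} gives $\mu(\cC)\le X+O(1)$ if $\cC$ is embeddable with labels at most $X$. This covers the case $d=e$ of Theorem \ref{thm:A}\,(1).
\end{Remark}

The next lemma links the size of an embedding to continued fractions.

\begin{Lemma}\label{lem:size}
Let $V\subseteq\PP^1(\QQ)$ be a finite set with at least three points. Let $\alpha_1,\dots,\alpha_k$ be its points different from $\infty$, and put $W=\max\alpha_i-\min\alpha_i$.
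\begin{enumerate}
\item At most $W+1$ edges separating $V$ end at $\infty$, and $\sep(V)\le W+1+\sum_i S(\alpha_i)$.
\item If $W>1$, then $\sep(V)\ge W-1+\sep(\infty,\alpha_i)$ for every $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The separating edges at $\infty$ correspond to the integers strictly between $\min\alpha_i$ and $\max\alpha_i$. Their number lies between $W-1$ and $W+1$. Any other edge separating $V$ has some $\alpha_i$ in its bounded arc, so it separates $\alpha_i$ from $\infty$. Now (1) follows from (F1) and (F3).

If $W>1$, then $\infty$ is a vertex of the minimal Farey polygon containing $V$. As in the proof of Proposition \ref{prop:hull}, the edges separating $\infty$ from $\alpha_i$ are then diagonals of this polygon, and so they separate $V$. None of them ends at $\infty$, which proves (2).
\end{proof}

We close this section by counting the minimal embeddings. The non-vanishing of this count is the criterion of \cite{CH}, in the form explained in \cite{Cu}.

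\begin{Proposition}\label{prop:count}
Let $d=\gcd(\cC)$, and let $w_1,\dots,w_n$ be as in Lemma \ref{lem:vectors}. If some $w_i$ is not primitive, then $\cC$ is not embeddable. Otherwise let $r_p$ be the number of distinct points defined by $w_1,\dots,w_n$ in $\PP^1(\FF_p)$. Then $\cC$ has exactly
\[ d\,\prod_{p\mid d}\frac{p+1-r_p}{p} \]
minimal embeddings. In particular, it is embeddable if and only if $r_p\le p$ for all primes $p\mid d$.
\end{Proposition}

\begin{proof}
The first claim is clear from Lemma \ref{lem:vectors}. The matrices \eqref{eq:G} correspond, through $L=G^{-1}\ZZ^2$, to the lattices $L\supseteq\ZZ^2$ of index $d$. The vector $Gw_i$ is primitive if and only if $w_i/p\notin L$ for all primes $p\mid d$. This forces $L/\ZZ^2$ to be cyclic, as otherwise $L\supseteq p^{-1}\ZZ^2$ for some $p$. Let $p^k$ be the exact power of $p$ in $d$. The subgroup of order $p$ of $L/\ZZ^2$ can be chosen in $p+1-r_p$ ways, and each choice lies in $p^{k-1}$ cyclic subgroups of order $p^k$ of $\QQ^2/\ZZ^2$. Now apply Proposition \ref{prop:hull}.
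\end{proof}

\begin{Example}\label{ex:triangle}
\begin{enumerate}
\item For a triangle $(a,b,c)$, the $w_i$ are primitive if and only if $a/d,b/d,c/d$ are pairwise coprime. Then $r_p=2$ if $p$ divides one of these numbers, and $r_p=3$ otherwise. The count vanishes exactly when $d$ is even and $abc/d^3$ is odd. This is the theorem of \cite{CHJ}.
\item The realizations of $(d,d,d)$ are $(1,0),(t+1,d),(t,d)$, where $t$ and $t+1$ are units modulo $d$. For $d=7$ and $t=1,\dots,5$ the sizes are $10,9,10,9,10$. So a minimal embedding need not have the least size.
\end{enumerate}
\end{Example}

\section{Partial quotients in arithmetic progressions}\label{sec:cf}

By Lemma \ref{lem:size} we have to choose the entry $t$ in \eqref{eq:G} such that several sums of partial quotients are small at the same time. This section shows that such a choice is possible. Detecting partial quotients from both ends of the expansion, and discarding the rare very large ones before averaging, are standard devices; see \cite{La,Ru,ABH}.

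Let $M\ge2$. For a unit $y$ modulo $M$, let $\bar y$ be its inverse, both taken between $0$ and $M$. Write $y/M=[0;k_1,\dots,k_m]$ with $m$ odd. Then $\bar y/M=[0;k_m,\dots,k_1]$. Let $s_j$ and $s'_j$ be the denominators of the convergents of these two expansions, with $s_{-1}=s'_{-1}=0$ and $s_0=s'_0=1$. The usual identity for continuants reads
\begin{equation}\label{eq:cont}
M=s_js'_{m-j}+s_{j-1}s'_{m-j-1}\qquad(1\le j\le m).
\end{equation}
Let $\|\cdot\|$ be the distance to the nearest integer, and let $\tau$ be the divisor function. For any residue $y$, an integer $h\ge1$ and a real number $u\ge0$ put
\[ Z_h(y,u)=\#\Bigl\{s\in\ZZ \;:\; u<s\le\sqrt{M/h},\ \ \|sy/M\|\le\frac1{hs}\Bigr\}. \]
This number does not increase with $h$.

\begin{Lemma}\label{lem:detect}
Let $y$ be a unit modulo $M$. The number of indices $j$ with $k_j\ge h$, $s_{j-1}>u$ and $s'_{m-j}>u$ is at most $2Z_h(y,u)+2Z_h(\bar y,u)$. In particular,
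\[ S(y/M)\le2\sum_{h\ge1}\bigl(Z_h(y,0)+Z_h(\bar y,0)\bigr). \]
\end{Lemma}

\begin{proof}
Let $j$ be such an index. By \eqref{eq:cont} we have $M\ge hs_{j-1}s'_{m-j}$, so one of $s_{j-1},s'_{m-j}$ is at most $\sqrt{M/h}$. Moreover $\|s_{j-1}y/M\|\le1/s_j\le1/(hs_{j-1})$, and in the same way $\|s'_{m-j}\bar y/M\|\le1/(hs'_{m-j})$. A number occurs at most twice among the $s_j$, and at most twice among the $s'_j$. This gives the first claim, and the second follows by summing over $h$.
\end{proof}

\begin{Lemma}\label{lem:mean}
Let $M=RQ$ with positive integers $R,Q$. Let $y$ run through the $Q$ residues modulo $M$ in a fixed class modulo $R$. Then the mean value of $Z_h(y,u)$ is at most
\[ \frac2h\sum_{u<s\le\sqrt M}\frac1s+\frac{\tau(Q)\sqrt M}{Q\sqrt h}. \]
\end{Lemma}

\begin{proof}
For fixed $s$, the number $sy/M$ is uniformly distributed on $Q/\gcd(s,Q)$ equally spaced points of $\RR/\ZZ$. So the proportion of $y$ with $\|sy/M\|\le1/(hs)$ is at most $2/(hs)+\gcd(s,Q)/Q$. Sum over $s$ and use $\sum_{s\le x}\gcd(s,Q)\le\sum_{f\mid Q}f\lfloor x/f\rfloor\le\tau(Q)x$.
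\end{proof}

Together, the two lemmas bound $S(y/M)$ for most $y$ in a progression.

\begin{Lemma}\label{lem:most}
For every $\varepsilon>0$ there is a constant $K$ with the following property. Let $M=RQ\ge2$ and $H=2+\log M+\tau(Q)^2M/Q^2$. Then every class modulo $R$ contains at most $\varepsilon Q$ units $y$ modulo $M$ with
\[ S(y/M)>K(\log M\log H+H). \]
\end{Lemma}

\begin{proof}
Fix an integer $k\ge6/\varepsilon$ and put $H_1=\lceil k^2H\rceil$. By Lemma \ref{lem:mean}, the mean of $Z_h(y,0)$ over a class is at most $(2+\log M)/h+\sqrt{H/h}$. For $h=H_1$ this is at most $2/k$. So outside a set of $2Q/k$ residues we have $Z_h(y,0)=0$ for all $h\ge H_1$. The mean of $\sum_{h\le H_1}Z_h(y,0)$ is at most
\[ (2+\log M)(1+\log H_1)+2\sqrt{HH_1}\ll_k\log M\log H+H, \]
and at most $Q/k$ residues exceed $k$ times this bound. Hence
\[ \sum_{h\ge1}Z_h(y,0)\ll_k\log M\log H+H \]
with at most $3Q/k$ exceptions in each class. Inversion maps the units in a class modulo $R$ injectively into a single class modulo $R$. So the same bound holds for $\bar y$, with at most $3Q/k$ further exceptions, and Lemma \ref{lem:detect} completes the proof.
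\end{proof}

The parameter $t$ will be subject to coprimality conditions. Given $q\ge1$ and at most $n$ pairs of integers $(a_i,b_i)$ with $b_i\ge1$, put
\begin{equation}\label{eq:T}
T=\{t\in\ZZ/q\ZZ\;:\;\gcd(a_i+tb_i,\,qb_i)=1\text{ for all }i\}.
\end{equation}
The density of $T$ can be small, but it is bounded below within progressions of small modulus.

\begin{Lemma}\label{lem:sieve}
There are a constant $\kappa_n>0$ and a divisor $P$ of $q$, with $P\ll_{n,\varepsilon}q^\varepsilon$ for every $\varepsilon>0$, such that every class modulo $P$ which meets $T$ contains at least $\kappa_nq/P$ elements of $T$.
\end{Lemma}

\begin{proof}
We may assume $T\ne\emptyset$, so that $\gcd(a_i,b_i)=1$. Then $T$ is obtained by excluding, for each prime $p\mid q$, the residues $-a_i/b_i$ modulo $p$ with $p\nmid b_i$. Put $z=2n+\sqrt{\log q}$, and let $P$ be the product of the primes $p\le z$ dividing $q$. Chebyshev's bound $P\le4^z$ gives the estimate for $P$. By the Chinese Remainder Theorem, the density of $T$ in a class modulo $P$ which it meets is at least
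\[ \prod_{p\mid q,\ p>z}\Bigl(1-\frac np\Bigr)\ge\exp\Bigl(-2n\sum_{p\mid q,\ p>z}\frac1p\Bigr). \]
The last sum is at most $\sum_{z<p\le z^2}1/p+(\log_2q)/z^2$, which is bounded by Mertens' theorem.
\end{proof}

We can now prove the estimate needed in the next section.

\begin{Proposition}\label{prop:simul}
Suppose that the set $T$ in \eqref{eq:T} is not empty and that $b_i\le b$ for all $i$. Then there is a $t\in T$ with
\[ \sum_iS\Bigl(\frac{a_i+tb_i}{qb_i}\Bigr)\ll_n\log(3q)\log\log(3q)+\Bigl(\frac b{\sqrt q}\Bigr)^{3/2}. \]
\end{Proposition}

\begin{proof}
Put $L=\log(3q)$ and $Y=b/\sqrt q$. Take $P$ as in Lemma \ref{lem:sieve}, put $Q=q/P$, and let $t$ run through a class modulo $P$ which meets $T$. For each $i$, the number $y=a_i+tb_i$ then runs through the $Q$ residues modulo $M=qb_i$ in a class modulo $R=Pb_i$. It is a unit if $t\in T$. Indices with $M=1$ contribute nothing.

Apply Lemma \ref{lem:most} with $\varepsilon=\kappa_n/(2n)$ to each of the other indices. The exceptional values of $t$ number at most $\kappa_nQ/2$ in total, so some $t\in T$ is exceptional for no $i$. Since $\tau(Q)^2P^2\ll_n\sqrt q$, we have
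\[ \log M\ll L+\log(1+Y),\qquad H=2+\log M+\frac{\tau(Q)^2P^2b_i}{q}\ll_nL+Y. \]
Hence $\log M\log H+H$ is $O_n(L\log L)$ if $Y\le L$, and it is $O_n(Y\log(3Y))=O_n(Y^{3/2})$ if $Y>L$.
\end{proof}

\section{Small Conway-Coxeter friezes}\label{sec:main}

In this section we prove Theorem \ref{thm:A}. Throughout, $e$ denotes the product of the primes $p\le n$ dividing $d$.

The strategy for the upper bound is as follows. We move a short lattice vector to $\infty$. The matrix \eqref{eq:G} then multiplies the number $W$ of Lemma \ref{lem:size} by $g^2/d$, so we take $g$ as small as possible. The remaining edges are controlled by the choice of $t$.

\begin{Theorem}\label{thm:upper}
Let $\cC$ be an embeddable frieze with coefficients on an $n$-gon, with $\gcd(\cC)=d$ and labels at most $X$. Then $\cC$ has an embedding with labels at most $X$ and size at most
\[ \frac{e^2}{d^2}\,X+O_n\bigl(\log(3d)\log\log(3d)\bigr). \]
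\end{Theorem}

\begin{proof}
Take $w_1,\dots,w_n$ as in Lemma \ref{lem:vectors}. They are primitive by Proposition \ref{prop:count}. Put $X_0=\max_{i,j}|\det(w_i,w_j)|$ and $\Lambda=e^2X_0/d$, so that $\Lambda\le e^2X/d^2$.

\smallskip
We first choose coordinates. Let $k,\ell$ satisfy $|\det(w_k,w_\ell)|=X_0$. By Cramer's rule, every $w_i$ is a combination of $w_k$ and $w_\ell$ with coefficients in $[-1,1]$. The parallelogram
\[ \{u\in\RR^2\;:\;|\det(u,w_k)|\le\sqrt{X_0},\ \ |\det(u,w_\ell)|\le\sqrt{X_0}\} \]
has area $4$. By Minkowski's theorem it contains a primitive vector $u\in\ZZ^2$. After applying an element of $\SL_2(\ZZ)$ to $u$ and all $w_i$, we may assume $u=(1,0)$. Write $w_i=\pm(a_i,b_i)$ with $b_i\ge0$; the signs affect neither primitivity nor the points $[Gw_i]$. Then
\begin{equation}\label{eq:b}
b:=\max_ib_i\le2\sqrt{X_0}.
\end{equation}
Let $W_0$ be the largest distance between two of the numbers $a_i/b_i$ with $b_i\ne0$. Since $|a_i/b_i-a_j/b_j|\le X_0/(b_ib_j)$, we have $W_0\le X_0$. If $b_i=b$, then some $a_j/b_j$ has distance at least $W_0/2$ from $a_i/b_i$. So we also have
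\begin{equation}\label{eq:W}
W_0\le2X_0/b.
\end{equation}

\smallskip
Next we choose $g$. Let it be the product of those primes $p\mid d$ for which the $w_i$ cover all $p$ points of $\PP^1(\FF_p)\setminus\{\infty\}$. These primes are at most $n$, so $g\mid e$. By Proposition \ref{prop:count}, a prime dividing $g$ divides no $b_i$. Put $q=d/g$. For the matrix \eqref{eq:G} we have
\[ Gw_i=\pm(ga_i+tb_i,\;qb_i). \]
If $b_i=0$, then $g=1$ and this vector is primitive. So $G$ defines a realization if and only if $t$ lies in the set $T$ of \eqref{eq:T}, formed with the pairs $(ga_i,b_i)$ for which $b_i\ne0$.

We claim that $T$ is not empty. A prime dividing $b_i$ does not divide $ga_i$, so it does not divide $ga_i+tb_i$. It remains to avoid, for each prime $p\mid q$, the residues $t\equiv-ga_i/b_i$ with $p\nmid b_i$. If $p\mid g$, only the residue $0$ is excluded. If $p\nmid g$, the excluded residues do not cover $\FF_p$, by the definition of $g$. The claim follows from the Chinese Remainder Theorem.

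\smallskip
Finally, choose $t\in T$ as in Proposition \ref{prop:simul}, and put $Y=b/\sqrt q$. The finite points among the $[Gw_i]$ are the numbers $(g/q)(a_i/b_i)+t/q$, and their largest distance is $g^2W_0/d$. By Proposition \ref{prop:hull} and Lemma \ref{lem:size}, the corresponding minimal embedding has labels at most $X$ and size at most
\begin{equation}\label{eq:total}
\frac{e^2W_0}{d}+K\,Y^{3/2}+K\log(3d)\log\log(3d),
\end{equation}
where $K$ depends only on $n$.

If $b\le3$, then $Y\le3$, and the first term of \eqref{eq:total} is at most $\Lambda$. If $b\ge4$, then the first term is at most $\Lambda/2$ by \eqref{eq:W}. In this case \eqref{eq:b} gives $Y^2=b^2g/d\le4\Lambda$, so the second term is at most $K(4\Lambda)^{3/4}\le\Lambda/2+O_n(1)$. In both cases the theorem follows.
\end{proof}

We now show that the small primes really do force the factor $e^2$.

\begin{Theorem}\label{thm:lower}
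Let $n\ge3$, $d\ge1$ and $X\ge nd$. There is an embeddable frieze with coefficients $\cC$ on an $n$-gon, with $\gcd(\cC)=d$ and labels at most $X$, such that
\[ \mu(\cC)\ge\frac{e^2}{d^2}\,X+\frac13\log_2d-(n+1)e^2. \]
\end{Theorem}

\begin{proof}
Let $A$ be the largest integer with $A\le X/d$ and $A\equiv-1\pmod n$. Then $A\ge n-1$. Put
\[ (a_1,\dots,a_n)=(A,n-2,n-3,\dots,1,0),\qquad c_{i,j}=d(a_i-a_j). \]
The vectors $(da_i,1)$ realize $\cC=(c_{i,j})$, so $\cC$ is an embeddable frieze with coefficients. We have $\gcd(\cC)=d$, and we can take $w_i=(a_i,1)$ in Lemma \ref{lem:vectors}. Note that the $a_i$ cover all residues modulo every prime $p\le n$.

Consider any realization $Gw_i=(ga_i+t,\,d/g)$, and let $V$ be its set of points. If a prime $p\mid e$ did not divide $g$, it would divide $d/g$ and one of the numbers $ga_i+t$. This contradicts primitivity, so $e\mid g$.

The points of $V$ have denominator $d/g$, and their largest distance is $W=g^2A/d$. We claim that
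\[ \sep(V)\ge W-1+\log_2(d/g). \]
For $W>1$ this follows from Lemma \ref{lem:size}\,(2) and \eqref{eq:log}. For $W\le1$ it follows from \eqref{eq:log} applied to two vectors of the realization, whose determinant is at least $d$. So the size of the embedding is at least $g^2A/d+\log_2(d/g)$.

If $g\le d^{2/3}$, then $\log_2(d/g)\ge\frac13\log_2d$. If $g>d^{2/3}$, then
\[ \frac{(g^2-e^2)A}{d}\ge d^{1/3}-e^2\ge\frac13\log_2d-e^2. \]
In both cases the size is at least $e^2A/d+\frac13\log_2d-e^2$. Since $A>X/d-n$, the theorem follows.
\end{proof}

As $e$ is bounded in terms of $n$, Theorems \ref{thm:upper} and \ref{thm:lower} together give Theorem \ref{thm:A}.

\begin{Example}
Let $A\equiv2\pmod 3$ be positive. The smallest Conway-Coxeter frieze containing the triangle $(d,\,d(A-1),\,dA)$ has
\[ \frac{\gcd(d,6)^2}{d}\,A+O\bigl(\log(3d)\log\log(3d)\bigr) \]
vertices. Thus, for large $A$, multiplying the triangle $(1,A-1,A)$ by $6$ makes the smallest frieze about six times larger, whereas multiplying by $7$ makes it about seven times smaller.
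\end{Example}

\section{Multiples of a fixed polygon}\label{sec:multiples}

In this section we fix $\cC$ and study the embeddings of $d\cC$ for large $d$. By \eqref{eq:log} and Theorem \ref{thm:upper}, whenever $d\cC$ is embeddable we have
\begin{equation}\label{eq:range}
\log_2d\le\mu(d\cC)\ll_\cC\log(3d)\log\log(3d).
\end{equation}
We first show that the upper bound gives the order of almost all minimal embeddings.

We need two classical theorems on the expansion $[0;k_1,k_2,\dots]$ of a uniformly distributed real number $\beta\in(0,1)$, with denominators $s_j$. By Khintchine \cite{Kh}, the quotient $(k_1+\dots+k_j)/(j\log j)$ tends to $1/\log2$ in probability. By L\'evy \cite{Le}, the quotient $(\log s_j)/j$ tends to $\pi^2/(12\log2)$ almost surely. Put
\[ F_U(\beta)=\sum_{j\ge1,\ s_j\le U}k_j. \]
Since the partial sums of the $k_j$ increase, the two theorems imply that
\begin{equation}\label{eq:KL}
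\frac{F_U(\beta)}{\log U\log\log U}\longrightarrow\frac{12}{\pi^2}\qquad\text{in probability as }U\to\infty.
\end{equation}
The following lemma extends to progressions the law of large numbers in \cite{Ru,ABH}, which concerns the case $R=1$.

\begin{Lemma}\label{lem:lln}
For every $\varepsilon>0$ there is an $\eta>0$ such that the following holds for all large $M$. If $M=RQ$ with $R\le M^\eta$, then every class modulo $R$ contains at most $\varepsilon Q$ units $y$ modulo $M$ with
\[ \Bigl|\frac{S(y/M)}{\log M\log\log M}-\frac{12}{\pi^2}\Bigr|>\varepsilon. \]
\end{Lemma}

\begin{proof}
Fix $0<\eta<1/10$ and let $M\to\infty$. Put $U=M^{1/2-\eta}$ and $D=\log M\log\log M$. In the notation of Section \ref{sec:cf}, call an index $j$ \emph{early} if $s_j\le U$, \emph{late} if $s'_{m-j+1}\le U$, and \emph{central} otherwise. No index is both early and late, since \eqref{eq:cont} would then give $M\le2U^2$. The early partial quotients have sum $F_U(y/M)$, and the late ones have sum $F_U(\bar y/M)$.

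The numbers whose expansion begins with $k_1,\dots,k_j$ form an interval whose endpoints have denominators $s_j$ and $s_j+s_{j-1}$. So $F_U$ is constant on every interval containing no fraction with denominator at most $2U$. As $y$ runs through a class modulo $R$, the $Q$ intervals $[y/M,\,y/M+1/Q)$ tile $\RR/\ZZ$. Only $O(U^2)=o(Q)$ of them contain such a fraction. Hence \eqref{eq:KL} shows that
\[ F_U(y/M)=\Bigl(\frac6{\pi^2}(1-2\eta)+o(1)\Bigr)D \]
for all but $o(Q)$ units $y$ in the class. Passing to the inverse class, we get the same for $F_U(\bar y/M)$.

For the central indices put $H=\lceil(\log M)^2\rceil$, and note that $\tau(Q)\sqrt M/Q\le M^{-1/4}$ for large $M$. By Lemmas \ref{lem:detect} and \ref{lem:mean} with $h=H$ and $u=0$, all but $o(Q)$ units in the class have $k_j<H$ for every $j$. For these units, a central index satisfies $s_{j-1}>U/H$ and $s'_{m-j}>U/H$. By Lemma \ref{lem:detect}, the central partial quotients then have sum at most
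\[ 2\sum_{h<H}\bigl(Z_h(y,U/H)+Z_h(\bar y,U/H)\bigr). \]
By Lemma \ref{lem:mean}, this expression sums to $O(\eta DQ)$ over the units in the class, with an absolute constant once $M$ is large. So it exceeds $\sqrt\eta\,D$ for only $O(\sqrt\eta\,Q)$ of them. Choosing $\eta$ small in terms of $\varepsilon$ proves the lemma.
\end{proof}

\begin{Theorem}\label{thm:typical}
Let $\cC$ be a frieze with coefficients on an $n$-gon, and let $\varepsilon>0$. Let $d\to\infty$ through values for which $d\cC$ is embeddable. Then the proportion of minimal embeddings of $d\cC$ whose size $N$ satisfies
\[ \Bigl|\frac{N}{\log d\log\log d}-\frac{6n}{\pi^2}\Bigr|>\varepsilon \]
tends to $0$.
\end{Theorem}

\begin{proof}
Replacing $d$ by $d\gcd(\cC)$, we may assume $\gcd(\cC)=1$. The vectors $w_1,\dots,w_n$ of Lemma \ref{lem:vectors} can then be chosen independently of $d$. Let $v_1,\dots,v_n$ be a realization of $d\cC$, let $V$ be its set of points, and read indices modulo $n$.

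Fix $i$, and choose coordinates with $w_i=(1,0)$ and $w_j=\pm(a_j,b_j)$, $b_j\ge1$, for $j\ne i$. Then $g=1$ in \eqref{eq:G}, because $Gw_i=(g,0)$. So the minimal embeddings correspond bijectively to the elements $t$ of the set $T$ in \eqref{eq:T}, with $q=d$, and
\[ [v_i]=\infty,\qquad[v_j]=\frac{a_j+tb_j}{db_j}\quad(j\ne i). \]
By Lemma \ref{lem:size}\,(1), only $O_\cC(1)$ edges separating $V$ end at $[v_i]$. By (F3), for $d\ge2$ we have $\sep([v_i],[v_{i+1}])=S(y/M)-1$, where $y=a_{i+1}+tb_{i+1}$ and $M=db_{i+1}$.

Split $T$ into classes modulo the number $P$ of Lemma \ref{lem:sieve}. Each class modulo $P$ corresponds to a class of $y$ modulo $R=Pb_{i+1}=M^{o(1)}$. Since $T$ has density at least $\kappa_n$ in each class which it meets, Lemma \ref{lem:lln} gives
\begin{equation}\label{eq:side}
\sep([v_i],[v_{i+1}])=\Bigl(\frac{12}{\pi^2}+o(1)\Bigr)\log d\log\log d
\end{equation}
for all but a proportion $o(1)$ of the minimal embeddings.

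Now let $i$ vary. An edge which separates $V$ and has no endpoint in $V$ separates exactly two of the pairs $\{[v_i],[v_{i+1}]\}$. An edge which does not separate $V$ separates none of them. Hence
\[ 2\sep(V)=\sum_{i=1}^n\sep([v_i],[v_{i+1}])+O_\cC(1), \]
and the theorem follows from \eqref{eq:side} and Proposition \ref{prop:hull}.
\end{proof}

So an embedding whose size is close to the lower bound in \eqref{eq:range} has to be exceptional. For square multiples we can construct one, by making all points of $V$ rational translates of a single fraction. The construction is akin to the folding of continued fractions used by Niederreiter \cite{Ni}.

\begin{Theorem}\label{thm:squares}
Let $\cC$ be embeddable. There is an integer $B\ge1$ with the following property. Let $q\ge2$ be coprime to $B$, and let $x/q\in(0,1)$ be a reduced fraction whose partial quotients are at most $A$. Then $q^2\cC$ is embeddable and
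\[ \mu(q^2\cC)\ll_\cC A\log q. \]
For the triangle $(1,1,1)$ one can take $B=2$.
\end{Theorem}

\begin{proof}
Choose a realization $(a_i,b_i)$ of $\cC$ with all $b_i\ne0$, and put $B=|b_1\cdots b_n|$. For the triangle $(1,1,1)$ we use $(1,1),(1,2),(0,1)$. Define
\[ v_i=\begin{pmatrix}q&x\\0&q\end{pmatrix}\begin{pmatrix}a_i\\b_i\end{pmatrix}=(qa_i+xb_i,\;qb_i). \]
A prime dividing $q$ does not divide $xb_i$, and a prime dividing $b_i$ does not divide $qa_i$. So the $v_i$ are primitive, and they realize $q^2\cC$. Their points are $\alpha_i=x/q+a_i/b_i$, and the distances between these do not depend on $q$.

Every reduced fraction $r/s\ne x/q$ satisfies $|x/q-r/s|\ge1/((A+2)s^2)$. For convergents this is the usual lower bound, and for other fractions it follows from Legendre's criterion. Applying it to $r/s-a_i/b_i$, whose denominator is at most $s|b_i|$, we get
\[ \Bigl|\alpha_i-\frac rs\Bigr|\ge\frac1{(A+2)b_i^2s^2}\qquad\text{for all }\frac rs\ne\alpha_i. \]
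Taking for $r/s$ the convergents of $\alpha_i$ shows that the partial quotients occurring in $S(\alpha_i)$ are at most $(A+2)b_i^2$. There are $O(\log(q|b_i|))$ of them. The claim follows from Lemma \ref{lem:size}\,(1) and Proposition \ref{prop:hull}.
\end{proof}

Zhang \cite[Theorem 1.2]{Zh} proved that there is an absolute constant $A$ such that every $q\ge2$ is the denominator of a reduced fraction in $(0,1)$ with partial quotients at most $A$. Combined with \eqref{eq:range}, this gives the exact order.

\begin{Corollary}\label{cor:squares}
Let $\cC$ and $B$ be as in Theorem \ref{thm:squares}. For all squares $d>1$ coprime to $B$ we have $\log_2d\le\mu(d\cC)\ll_\cC\log d$. In particular, the smallest Conway-Coxeter frieze containing the triangle $(d,d,d)$ has size of order $\log d$ for every odd square $d>1$.
\end{Corollary}

Without \cite{Zh}, the same conclusion holds for $d=q^2$ coprime to $B$ when $q$ lies in a set of density one, by the theorem of Bourgain and Kontorovich \cite{BK}.

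\begin{Remark}\label{rem:open}
It remains open whether the second term in Theorem \ref{thm:upper} can be replaced by $O_n(\log 3d)$, which would match Theorem \ref{thm:lower}. We do not know this even for the triangles $(p,p,p)$ with $p$ prime. By Example \ref{ex:triangle}\,(2), Lemma \ref{lem:size} and (F3), the bound $\mu(d,d,d)\ll\log d$ is equivalent to the existence of consecutive units $t,t+1$ modulo $d$ with
\[ S\Bigl(\frac td\Bigr)+S\Bigl(\frac{t+1}d\Bigr)\ll\log d. \]
For a single fraction this is Moser's conjecture, which follows from \cite{Zh}. The method of \cite{Sh,Zh} imposes conditions on the two residues $t$ and $\bar t$. A triangle requires conditions on the three residues $t$, $\bar t$ and $\overline{t+1}$ at once.
\end{Remark}

\end{document}
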